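# A short proof of the (k+2)/3-approximation for k-set packing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sviridenko and Ward gave a deterministic $n^{O(k)}$-time $(k+2)/3$-approximation for unweighted $k$-set packing. We prove this theorem from scratch, using one breadth-first search, one dynamic program and Gaussian elimination. The proof needs no colour coding, hash families, graph contractions or case analysis of shapes. A separate section shows that the same algorithm, with larger constants, also gives Cygan's ratio $(k+1)/3+\varepsilon$.

## 1. Introduction

In *$k$-set packing* we are given $n\ge 2$ sets of size at most $k$. We seek a largest *packing*, that is, a subfamily of pairwise disjoint sets. After padding with private elements, every set has size exactly $k$. Logarithms are to base 2 unless indicated.

**Theorem 1** (Sviridenko and Ward [SW]). *For every $k$, a deterministic algorithm finds a packing of size at least $\frac{3}{k+2}\,\mathrm{OPT}$ in time $n^{O(k)}$.*

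This is the main result of [SW]. Their separate lower bound on locality gaps is not treated here.

### Previous results

Hurkens and Schrijver [HS] obtained the ratio $k/2+\varepsilon$ by local search. In quasi-polynomial time, Halldórsson [H] obtained $(k+2)/3$, and Cygan, Grandoni and Mastrolilli [CGM] obtained $(k+1)/3+\varepsilon$. Sviridenko and Ward achieved Halldórsson's ratio in polynomial time. Cygan [C] and Fürer and Yu [FY] achieved $(k+1)/3+\varepsilon$ in polynomial time. The last three papers all use derandomized colour coding [AYZ].

Very recently, Hajiaghayi and Mittal [HM] obtained $k/4+O(\sqrt k)$, and Hu, Ma, Wu, Zhang and Chen [HMWZC] obtained $(1/4+\varepsilon)k+O_\varepsilon(1)$. Both round a strengthened linear program using a potential function. Their stated bounds imply the ratio $(k+2)/3$ only for sufficiently large $k$.

The simplest earlier proof I know that covers every $k$ is that of [SW].

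### What is new

The contribution is the proof in Section 2. It replaces the steps of [SW] as follows.

| Task | In [SW] | Here |
|---|---|---|
| Show that a small improvement exists | The Berman–Fürer lemma [BF]: suppress degree-2 chains, find a cycle, contract, find another | One doubling inequality |
| Handle loops | A second auxiliary graph and a lifting lemma with several cases | Give loops weight 2 |
| Find an improvement | A table of colourful paths, then a search for each of three shapes | One dynamic program |
| Ensure disjointness | Colour coding and a cited construction of perfect hash families | Keep a basis of a list of vectors |

Several ideas come from earlier work.

- The initial count, and the view of sets as edges, are from [H] and [BF].
- Improvements of bounded width, built from a tree with few leaves and two extra edges, are due to Cygan [C]. His search uses two colourings and path decompositions. Ours needs neither.
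- Dynamic programming with representative families goes back to Monien [Mo]. For its linear-algebraic form see [Ma, FLPS].
- Testing disjointness by a resultant is Blokhuis's idea [B].

No result from these papers is assumed.

## 2. Proof of Theorem 1

Fix a packing $A$. For a family $P$ of input sets, let $N(P)$ be the set of members of $A$ that meet some member of $P$. Write $N(b)$ for $N(\{b\})$.

An *improvement* is a packing $P$ with $|N(P)|<|P|$. It yields the larger packing $(A\setminus N(P))\cup P$. It has *width at most $w$* if it can be ordered as $e_1,\dots,e_\ell$ so that
$$|N(\{e_1,\dots,e_i\})\cap N(\{e_{i+1},\dots,e_\ell\})|\le w\qquad\text{for all } i.$$

### A small, narrow improvement exists

**Lemma 1.** *If $B$ is a packing with $3|B|>(k+2)|A|$, then $B$ contains an improvement of size at most $4\log n+4$ and width at most $8$.*

*Proof.* We may assume $N(b)\neq\emptyset$ for all $b\in B$, since otherwise $\{b\}$ is an improvement. Each member of $A$ meets at most $k$ members of $B$, so
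$$\sum_{b\in B}\bigl(3-|N(b)|\bigr)\ \ge\ 3|B|-k|A|\ >\ 2|A|.$$
Form a multigraph on $A$ in which each $b\in B$ with $|N(b)|\le2$ is an edge with ends $N(b)$. Give loops weight 2 and other edges weight 1. By the display, the total weight exceeds $2|A|$.

Restrict to a minimal $V\subseteq A$ that spans weight more than $2|V|$. Then $V\ne\emptyset$. By minimality, the edges touching any nonempty $S\subseteq V$ have total weight more than $2|S|$.

Grow a breadth-first tree from any $r\in V$, and let $S_i$ be the set of vertices of depth at most $i$. Exactly $|S_{i+1}|-1$ tree edges touch $S_i$. If at most one non-tree edge touches $S_i$, then
$$(|S_{i+1}|-1)+2>2|S_i|,\qquad\text{that is,}\qquad |S_{i+1}|\ge 2|S_i|.$$
This cannot hold for all $0\le i\le\log|V|$. So for some such $i$, two non-tree edges touch $S_i$.

Let $P$ consist of these two edges and the at most four tree paths from their ends to $r$. It is a tree plus two edges, so $|P|=|N(P)|+1$. Also $|P|\le 2+2(2i+1)=4i+4$.

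Order the edges of $P$ by the depth of their deeper end, and cut the order after an edge of depth $d$. Edges before the cut have all ends at depth at most $d$. Edges after it have all ends at depth at least $d-1$. Since $P$ has at most four vertices at each depth, the two sides share at most eight vertices. ∎

### Pruning a list of packings

Call packings $P$ and $Q$ *compatible* if $\bigcup P$ and $\bigcup Q$ are disjoint.

**Lemma 2.** *Given $j\ge0$ and a list $L$ of packings of size $i$, we can compute a sublist $L'$ of at most $2^{k(i+j)}$ packings with the following property. Every packing of size $j$ that is compatible with a member of $L$ is compatible with a member of $L'$. The time is polynomial in $|L|$, $n$ and $2^{k(i+j)}$.*

*Proof.* Identify the ground elements with distinct residues modulo a prime between $kn$ and $2kn$. Put $p=ki$ and $q=kj$. For $P\in L$, write
$$f_P(z)=\prod_{x\in\bigcup P}(z-x)=\alpha_0+\alpha_1z+\dots+\alpha_pz^p .$$
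Let $\varphi(P)$ be the vector of values of all degree-$q$ monomials in $\alpha_0,\dots,\alpha_p$. It has $\binom{p+q}{q}\le2^{p+q}$ coordinates. By Gaussian elimination, choose $L'\subseteq L$ whose vectors form a basis of the span of $\varphi(L)$.

A packing $Q$ of size $j$ is compatible with $P$ exactly when $\prod_{y\in\bigcup Q}f_P(y)\ne0$. For fixed $Q$, expanding this product shows that it is a linear function of $\varphi(P)$. If it is nonzero for some member of $L$, it is therefore nonzero for some member of $L'$. ∎

### Finding an improvement

**Lemma 3.** *Given $A$ and $\ell,w\ge1$, a deterministic algorithm running in time $n^{O(w)}2^{O(k\ell)}$ finds an improvement whenever one of size $\ell$ and width at most $w$ exists.*

*Proof.* Start with $L_0=\{\emptyset\}$. For $i=1,\dots,\ell$, do the following.

1. Form all packings of size $i$ obtained by adding one input set to a member of $L_{i-1}$.
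2. For each $X\subseteq A$ with $|X|\le w$ and each $c\in\{0,\dots,\ell-1\}$, list those packings $P$ from step 1 with $|N(P)\setminus X|\le c$. Prune this list by Lemma 2 with $j=\ell-i$.
3. Let $L_i$ be the union of the pruned lists.

Return an improvement in $L_\ell$ if there is one. Since $|L_i|\le(n+1)^w\,\ell\,2^{k\ell}$, the time bound holds.

Suppose $e_1,\dots,e_\ell$ is an improvement in an order of width at most $w$. Put
$$Q_i=\{e_{i+1},\dots,e_\ell\},\qquad X_i=N(\{e_1,\dots,e_i\})\cap N(Q_i),\qquad c_i=\ell-1-|N(Q_i)|.$$
Then $|X_i|\le w$ and $0\le c_i\le\ell-1$. We claim that, for each $i$,
$$\text{some }P_i\in L_i\text{ is compatible with }Q_i\text{ and satisfies }|N(P_i)\setminus X_i|\le c_i .$$

For $i=0$, take $P_0=\emptyset$. Given $P_{i-1}$, the packing $P=P_{i-1}\cup\{e_i\}$ is formed in step 1 and is compatible with $Q_i$. Any member of $X_{i-1}\cup N(e_i)$ outside $X_i$ lies in $N(Q_{i-1})\setminus N(Q_i)$. Hence
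$$|N(P)\setminus X_i|\ \le\ |N(P_{i-1})\setminus X_{i-1}|+|N(Q_{i-1})|-|N(Q_i)|\ \le\ c_i .$$
So $P$ is on the list for $(X_i,c_i)$. Pruning keeps a member $P_i$ of that list compatible with $Q_i$, which proves the claim.

For $i=\ell$, the claim gives $|N(P_\ell)|\le\ell-1$. Thus $P_\ell$ is an improvement. ∎

### The algorithm

Start with $A=\emptyset$. Run Lemma 3 with $w=8$ for each $\ell\le4\log n+4$. If an improvement is found, apply it and repeat. Otherwise return $A$.

At most $n$ improvements are applied, and each search takes time $n^{O(k)}$. At termination, Lemmas 1 and 3 give $3|B|\le(k+2)|A|$ for every packing $B$. This proves Theorem 1. ∎

**Remark.** Lemma 1 also recovers the exact swap size in [SW, Theorem 3.1]. Every vertex of $V$ touches at least two edges, so it is not a member of $B$. Moreover, $V$ spans more than $|V|$ edges. Thus $n>2|V|$, and the improvement has at most $4\log(2|V|)<4\log n$ sets. It is connected and contains two cycles, so it is canonical in the sense of [SW].

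## 3. The same algorithm gives (k+1)/3 + ε

This section is not needed for Theorem 1.

**Theorem 2** (Cygan [C]; see also [FY]). *For fixed $k\ge2$ and $\varepsilon>0$, $k$-set packing has a deterministic polynomial-time approximation with ratio $(k+1)/3+\varepsilon$.*

After rescaling $\varepsilon$, it suffices to replace Lemma 1 by the next lemma and adjust $w$ and the range of $\ell$. The layering in Step 1 follows [CGM, C, FY]. The exclusion of edges in Step 3 is Cygan's idea [C]. The minimal-set argument of Lemma 1 again reduces the growth of the tree to one inequality.

**Lemma 4.** *Let $k\ge2$ and $\varepsilon>0$. If $B$ is a packing with $3|B|>(k+1+4\varepsilon)|A|$, then $B$ contains an improvement of size $O_{k,\varepsilon}(\log n)$ and width $O_{k,\varepsilon}(1)$.*

*Proof.* **Step 1: remove most loops.** Let $D_0=\emptyset$. Obtain $D_{j+1}$ from $D_j$ by adding every $a\in A$ such that $N(b)\setminus D_j=\{a\}$ for some $b\in B$. Fix one such $b$ and call it $\pi(a)$. The map $\pi$ is injective, because $a$ is added strictly later than all other members of $N(\pi(a))$.

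Choose $0\le j\le1/\varepsilon$ with $|D_{j+1}\setminus D_j|\le\varepsilon|A|$. Put
$$D=D_j,\qquad A'=A\setminus D,\qquad B'=B\setminus\pi(D),\qquad N'(\cdot)=N(\cdot)\setminus D.$$

The *tail* $\tau(b)$ of $b\in B'$ is the smallest subset of $D$ that contains $N(b)\cap D$ and contains $N(\pi(a))$ whenever it contains $a$. The bipartite intersection graph between $A$ and $B$ has maximum degree at most $k$, and in it $\tau(b)$ lies within distance $2j$ of $b$. Put $g=(k+1)^{2\lfloor1/\varepsilon\rfloor}$. Then each tail has at most $g$ members, and each member of $D$ lies in $\tau(b)$ for at most $g$ sets $b$.

For $J\subseteq B'$, let $\tau(J)=\bigcup_{b\in J}\tau(b)$ and $J^*=J\cup\pi(\tau(J))$. Then
$$|J^*|=|J|+|\tau(J)|\le(g+1)|J|,\qquad N(J^*)=N'(J)\cup\tau(J).$$
So $J^*$ is an improvement whenever $|N'(J)|<|J|$.

If this happens with $|J|\le2$, then $J^*$ has bounded size and width, and we are done. Otherwise $N'(b)\ne\emptyset$ for all $b\in B'$, and the sets $b\in B'$ with $|N'(b)|=1$ have distinct neighbours in $D_{j+1}\setminus D_j$. There are thus at most $\varepsilon|A|$ such sets.

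**Step 2: count edges.** Since $k\ge2$,
$$\sum_{b\in B'}\bigl(3-|N'(b)|\bigr)\ \ge\ 3|B|-3|D|-k|A'|\ >\ |A'|+4\varepsilon|A|.$$
Hence the sets $b\in B'$ with $|N'(b)|=2$ form a multigraph on $A'$ with more than $(1+2\varepsilon)|A'|$ edges. Restrict to a minimal $V\subseteq A'$ spanning more than $(1+2\varepsilon)|V|$ edges. Every nonempty $S\subseteq V$ is then touched by more than $(1+2\varepsilon)|S|$ edges.

**Step 3: grow a tree.** Fix an integer $\beta\ge1$ with $g^2\le\varepsilon(1+\varepsilon)^\beta$. Let $T_0$ consist of one vertex $r\in V$, and write $S_i$ for the vertex set of $T_i$. In round $i=0,1,\dots$, call an edge *available* if

- it touches $S_i$ and is not in $T_i$, and
- its tail is disjoint from the tails of all edges of $T_{i-\beta}$ (no condition if $i<\beta$).

Form $T_{i+1}$ as follows. For each vertex outside $S_i$ that is an end of an available edge, add one such edge. Stop if at least two available edges are left over.

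We claim that $|S_{i+1}|\ge(1+\varepsilon)|S_i|$ in every round in which we do not stop. By induction, the tail condition excludes at most $g^2|S_{i-\beta}|\le\varepsilon|S_i|$ edges, and none if $i<\beta$. Every other edge touching $S_i$ is in $T_{i+1}$ or is left over. Therefore
$$(1+2\varepsilon)|S_i|<\varepsilon|S_i|+(|S_{i+1}|-1)+1,$$
which proves the claim. So we stop in some round $h\le\log_{1+\varepsilon}n$.

Let $J$ consist of two edges left over in round $h$ and the paths in $T_{h+1}$ from their ends to $r$. Then $|N'(J)|<|J|$, so $J^*$ is an improvement.

Let $J_i$ be the set of edges of $J$ added in round $i$, with the two leftover edges assigned to $J_h$. Rounds strictly increase along a path from $r$, so $|J_i|\le6$. Thus $|J^*|\le6(g+1)(h+1)$.

**Step 4: bound the width.** List $J_0^*,J_1^*,\dots,J_h^*$ in turn, omitting repetitions. Cut the list just before a set in block $i$, and let $a\in A$ meet sets on both sides.

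Suppose $a\in D$. Then $a$ lies in the tail of an edge of $J$ from a round at most $i$, and in the tail of one from a round at least $i$. By the tail condition, the first of these rounds is at least $i-\beta$. This leaves at most $6g(\beta+1)$ choices for $a$.

Suppose $a\in A'$. Then $a\in S_{i+1}$, and $a$ is an end of an edge of $J$ from a round at least $i$. The leftover edges have at most four ends. On each of the at most four paths from $r$, the edges from rounds at least $i$ form a final segment, and only its first two vertices can lie in $S_{i+1}$. This leaves at most $12$ choices for $a$.

The width is therefore at most $6g(\beta+1)+12$. ∎
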